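# Toric manifolds with nonnegative second Chern character

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that projective spaces are the only smooth projective toric varieties with positive second Chern character. This settles the Sano–Sato–Suyama conjecture on toric 2-Fano manifolds in every dimension, and the Fano hypothesis is not needed. We also determine the structure of smooth projective toric varieties with nef second Chern character; in particular, their polytopes are strict Cayley polytopes. A non-toric version of the argument shows that every Fano manifold of dimension at least two with nef second Chern character is covered by rational surfaces. This removes the pseudo-index hypothesis from a theorem of de Jong and Starr.

## 1. Introduction

Let $X$ be a smooth projective variety of dimension $n$. Call a class of codimension two *positive* (resp. *nef*) if it has positive (resp. nonnegative) degree on every irreducible surface in $X$. A Fano manifold with $n\ge2$ is *2-Fano* if $\mathrm{ch}_2(X)=\frac12(c_1^2-2c_2)$ is positive. These conditions go back to de Jong and Starr [dJS1, dJS2].

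**Conjecture** (Sano–Sato–Suyama [SSS, Conjecture 4.3]). *The only toric 2-Fano manifolds are projective spaces.*

### Previous results

The conjecture was known in the following cases.

- For $n\le4$, by Nobili [No] and Sato [Sa1], and for $n\le 8$ by a computer search [SSS].
- When $X$ has an extremal contraction of fibre type, by Sato [Sa2].
- For Picard number at most three, by Sato and Suyama [SS1]. In Picard number three they also showed that nefness of $\mathrm{ch}_2$ forces a contraction of fibre type.
- When $m(X)\in\{1,n-2,n-1,n\}$, by Araujo, Beheshti, Castravet, Jabbusch, Makarova, Mazzon and Viswanathan [A+1]. Here $m(X)+1$ is the least size of a primitive collection with sum zero. The case $m(X)=2$ is treated in the sequel [A+2].

For arbitrary Fano manifolds with nef $\mathrm{ch}_2$, a general point is known to lie on a rational surface if the pseudo-index is at least $3$. More generally, it suffices that some family of minimal rational curves has anticanonical degree at least $3$. This is due to de Jong–Starr [dJS2] and Araujo–Castravet [AC].

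### New results

Theorems A and B hold over any algebraically closed field.

**Theorem A.** *Let $X$ be a smooth projective toric variety of dimension $n\geq2$ with $X\not\cong\mathbb P^n$. Then there is a torus-invariant surface $S\subset X$ with $\mathrm{ch}_2(X)\cdot S\le0$. In particular, the conjecture is true.*

**Theorem B.** *A smooth projective toric variety $X$ has nef $\mathrm{ch}_2(X)$ if and only if*
$$X\cong\mathbb P^{m_1}\times\dots\times\mathbb P^{m_s}\times X',\qquad s\ge0,\quad m_1,\dots,m_s\ge2,$$
*where either $X'$ is a point, or $X'=\mathbb P_Z(\mathcal O\oplus\mathcal O(L))$ for a smooth projective toric variety $Z$ and a divisor $L$ such that $\mathrm{ch}_2(Z)+\frac12L^2$ is nef. Every smooth projective toric variety $Z$ occurs for some $L$.*

Theorem A is sharp in two directions. Its analogue fails for $\mathbb Q$-factorial terminal toric Fano varieties [SS2], and it fails for $\mathrm{ch}_k$ for each $k\ge3$ [SS1].

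The last two results are not restricted to toric varieties.

**Theorem C.** *Let $X$ be a smooth complex projective variety of dimension $n\ge2$. Suppose there is a morphism $g:\mathbb P^1\to X$ with $g^*T_X\cong\mathcal O(2)\oplus\mathcal O^{n-1}$.*

1. *The class $\mathrm{ch}_2(X)$ is not positive.*
2. *If $\mathrm{ch}_2(X)$ is nef and $X$ is simply connected, then there is a smooth morphism $X\to M$ onto a smooth projective variety, all of whose fibres are isomorphic to $\mathbb P^1$.*

**Corollary D.** *Let $X$ be a complex Fano manifold of dimension at least two with nef $\mathrm{ch}_2(X)$. Then a general point of $X$ lies on a rational surface.*

### Method

The scheme of the proof resembles that of Lundman's classification of smooth 3-polytopes with few lattice points [Lu]. There, each two-dimensional face with at least five sides has a definite cost, namely an interior lattice point. Summing the costs over the faces restricts the combinatorial type, and in the minimal case it forces a Cayley polytope, that is, a projective bundle.

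We use self-intersection numbers as the cost. As in [A+1], we start from a primitive collection with sum zero. We slice the fan by a subspace containing this collection and obtain a finite family of ruled toric surfaces. Summed over the whole family, $\mathrm{ch}_2$ becomes a sum of nonpositive terms (Proposition 4). A surface whose polygon has at least five sides contributes a strictly negative term. If all terms vanish in every slice, then $X$ is a projective bundle.

## 2. Two lemmas

**Lemma 1.** *Let $S$ be a normal projective surface with a surjective morphism to a smooth curve, and let $\Gamma$ be a general fibre. Let $E$ be a $\mathbb Q$-Cartier $\mathbb Q$-divisor with $E\cdot\Gamma=0$. Then $E^2\le0$. If $E^2=0$, then $E\cdot C=0$ for every curve $C$ contained in a fibre.*

*Proof.* After pulling back to a resolution we may assume that $S$ is smooth. The numerical class of $\Gamma$ is nonzero and $\Gamma^2=0$. By the Hodge index theorem, the intersection form on $\Gamma^\perp$ is negative semidefinite with kernel $\mathbb R\Gamma$. ∎

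The next identity is in the style of Hurwitz's proof of the inequality of arithmetic and geometric means.

**Lemma 2.** *Let $m\ge1$. For $0\le i<j\le m$ define, in $\mathbb Q[t_0,\dots,t_m]$,*
$$u_{ij}=\prod_{k\ne i,j}t_k,\qquad q_{ij}=\frac{3m+1}{4}(t_i-t_j)^2+\sum_{k\ne i,j}\Big(t_k-\frac{t_i+t_j}{2}\Big)^2 .$$
*Then*
$$\Big(\sum_{k=0}^m t_k^2\Big)\sum_{i<j}u_{ij}=\sum_{i<j}q_{ij}u_{ij}+\frac{m(m+1)^2}{2}\,t_0\cdots t_m .$$

*Proof.* Expanding gives
$$q_{ij}-\sum_kt_k^2=(m-1)(t_i^2+t_j^2)-(t_i+t_j)\sum_{k\ne i,j}t_k-(m+1)t_it_j .$$
Put $e=t_0\cdots t_m$. Multiply by $u_{ij}=e/(t_it_j)$ and sum over $i<j$.

The first term on the right gives $(m-1)\,e\sum_{a\ne b}t_a/t_b$, where the sum is over ordered pairs. The second gives
$$-e\sum_{i<j}\sum_{k\neq i,j}\Big(\frac{t_k}{t_i}+\frac{t_k}{t_j}\Big)=-(m-1)\,e\sum_{a\ne b}\frac{t_a}{t_b}.$$
These cancel. The third term gives $-(m+1)\binom{m+1}{2}e$. ∎

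## 3. Proof of Theorem A

Let $X$ be a smooth projective toric variety of dimension $n\geq1$, with lattice $N$ and fan $\Sigma$. Let $G$ be the set of primitive ray generators. Write $D_v$ for the divisor of $v\in G$ and $V(\sigma)$ for the orbit closure of a cone $\sigma$. Besides basic toric geometry [CLS], we use three known facts.

- **(T1)** $2\,\mathrm{ch}_2(X)=\sum_{v\in G}D_v^2$. This follows from the Euler sequence.
- **(T2)** Every irreducible surface in $X$ is numerically equivalent to a positive integral combination of invariant surfaces (see [SS1, §2]).
- **(T3)** There are distinct $x_0,\dots,x_m\in G$, with $m\geq1$, such that $x_0+\dots+x_m=0$ and every proper subset of them generates a cone of $\Sigma$ [Ba, Proposition 3.2].

Fix $x_0,\dots,x_m$ as in (T3). Put $D_k=D_{x_k}$ and $G'=G\setminus\{x_0,\dots,x_m\}$, and set
$$\sigma_i=\operatorname{cone}(x_k:k\ne i),\qquad \sigma_{ij}=\operatorname{cone}(x_k:k\ne i,j).$$
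The span $W$ of the $x_k$ has dimension $m$ and is the union of the $\sigma_i$. These cones and their faces form the fan of $\mathbb P^m$ in the lattice $N\cap W$. If $m=n$, then $X\cong\mathbb P^n$. For the rest of this section assume $m<n$.

### The slice

Choose any $y\in N\setminus W$, and put
$$W'=W+\mathbb Ry,\qquad N'=N\cap W',\qquad \Sigma'=\{\tau\cap W':\tau\in\Sigma\}.$$
Then $\Sigma'$ is a complete rational fan in $W'$ containing all the $\sigma_i$. Let $Y$ be its toric variety. It has dimension $m+1$ and may be singular. The inclusion $N'\subset N$ induces a morphism $f:Y\to X$.

Let $E_v=f^*D_v$ and $E_k=f^*D_k$. These are effective Cartier divisors, since $f(Y)$ meets the open torus. For $i\ne j$ let $S_{ij}\subset Y$ be the orbit closure of $\sigma_{ij}$. It is a complete normal toric surface, hence projective.

**Lemma 3.**

1. *$E_k$ is the prime divisor of the ray $\mathbb R_{\geq 0}x_k$ of $\Sigma'$.*
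2. *There is a toric morphism $\pi:Y\to\mathbb P^1$ which is surjective on each $S_{ij}$. A general fibre $\Gamma_{ij}$ of $S_{ij}\to\mathbb P^1$ satisfies $E_k\cdot\Gamma_{ij}=1$ for all $k$, and $E_v\cdot\Gamma_{ij}=0$ for all $v\in G'$.*
3. *$\big(\prod_{k\ne i,j}E_k\big)\cdot[Y]=[S_{ij}]$ and $E_0\cdots E_m\cdot[Y]=0$.*
4. *$f(S_{ij})$ is a surface.*

*Proof.* (1) Let $\varphi_v$ be the function that is linear on each cone of $\Sigma$, equals $1$ at $v$, and vanishes on $G\setminus\{v\}$. If $u$ is a primitive ray generator of $\Sigma'$, then the coefficient of its divisor in $E_v$ is $\varphi_v(u)$.

Suppose $\varphi_{x_k}(u)>0$, and let $\tau\in\Sigma$ contain $u$ in its relative interior. Then $x_k$ is a generator of $\tau$, so $u\pm\varepsilon x_k\in\tau\cap W'$ for small $\varepsilon>0$. Since $\mathbb R_{\ge0}u$ is a face of $\tau\cap W'$, this forces $u=x_k$. The coefficient there is $1$.

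(2) No cone $\tau\cap W'$ has points strictly on both sides of the hyperplane $W\subset W'$. Otherwise an interior point of the segment joining two such points would lie in some $\tau\cap\sigma_i$. This is a face of $\tau$ contained in $W$, so it would contain both endpoints, a contradiction.

Hence $N'\to N'/(N\cap W)\cong\mathbb Z$ induces a morphism $\pi:Y\to\mathbb P^1$. The cones of $\Sigma'$ contained in $W$ form the fan of $\mathbb P^m$, so
$$\pi^{-1}(\mathbb G_m)\cong\mathbb P^m\times\mathbb G_m .$$
On a general fibre $\mathbb P^m$, the $E_k$ are the coordinate hyperplanes and $S_{ij}$ cuts out a coordinate line. For $v\in G'$ the function $\varphi_v$ vanishes on $W$, so $E_v$ is disjoint from this fibre.

(3) By (1), the divisors $E_k$ with $k\ne i,j$ meet set-theoretically in $S_{ij}$. This is irreducible of the expected dimension. The multiplicity is $1$, as one sees on $\mathbb P^m\times\mathbb G_m$. No cone contains all the $x_k$, so $E_0\cap\dots\cap E_m=\emptyset$.

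(4) The sublattice $N'$ is saturated in $N$. Hence $f$ embeds $\mathbb P^m\times\mathbb G_m$ in the open subset $\mathbb P^m\times\mathbb G_m^{\,n-m}$ of $X$ defined by the cones $\sigma_i$. ∎

Thus
$$\alpha_y=\sum_{i<j}f_*[S_{ij}]$$
is a nonzero effective 2-cycle on $X$.

**Proposition 4.** *We have*
$$2\,\mathrm{ch}_2(X)\cdot\alpha_y=\sum_{i<j}\left[\frac{3m+1}{4}(E_i-E_j)^2+\sum_{k\ne i,j}\Big(E_k-\frac{E_i+E_j}{2}\Big)^2+\sum_{v\in G'}E_v^2\right]\cdot S_{ij}.\tag{1}$$
*Each square on the right has nonpositive degree on $S_{ij}$. In particular, $\mathrm{ch}_2(X)\cdot\alpha_y\le0$.*

*Proof.* By (T1) and the projection formula, the left side equals
$$\sum_{i<j}\Big(\sum_{k=0}^mE_k^2+\sum_{v\in G'}E_v^2\Big)\cdot S_{ij}.$$
Substitute $t_k=E_k$ in Lemma 2 and apply both sides to $[Y]$. By Lemma 3(3), $u_{ij}$ becomes $[S_{ij}]$ and $t_0\cdots t_m$ becomes zero. This gives (1).

By Lemma 3(2), every divisor that is squared in (1) has degree zero on $\Gamma_{ij}$. Now apply Lemma 1. ∎

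**Proof of Theorem A.** Since $X\not\cong\mathbb P^n$, we have $m<n$. By (T2), $\alpha_y$ is numerically equivalent to a nonempty positive combination of invariant surfaces. By Proposition 4, one of these surfaces satisfies $\mathrm{ch}_2(X)\cdot S\le0$. ∎

**Example.** Let $X$ be the blow-up of $\mathbb P^2\times\mathbb P^1$ at a fixed point. Let $E$ be the exceptional divisor and $h$ the pullback of the class of a line in $\mathbb P^2$. Take $m=2$, $D_0=h$ and $D_1=D_2=h-E$ as classes. Then $Y=X$, and the left side of (1) is
$$(3h^2+4E^2)(3h-2E)=-8.$$
On the right, the quadrilateral surface $S_{12}$ contributes $0$. Each of the two pentagonal surfaces contributes $-\frac74-\frac14-2=-4$.

## 4. Proof of Theorem B

We keep the notation of Section 3.

**Proposition 5.** *Suppose that $\mathrm{ch}_2(X)$ is nef and $m<n$. Then every maximal cone of $\Sigma$ has the form $\sigma_i+\tau$, with $\tau$ generated by elements of $G'$. If $\sigma_i+\tau$ is such a maximal cone, then so is $\sigma_j+\tau$ for every $j$.*

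*Proof.* A maximal cone containing $\sigma_i$ cannot contain $x_i$. It therefore equals $\sigma_i+\tau$, where $\tau$ is generated by $n-m$ elements of $G'$. Let $y$ be their sum. Then $y\notin W$, and we form the slice for this $y$.

Fix $j\ne i$. The generators of $\sigma_i+\tau$ form a basis, and $\sigma_i$ spans $W$. Hence
$$(\sigma_i+\tau)\cap W'=\sigma_i+\mathbb R_{\ge0}y,\qquad \omega:=(\sigma_{ij}+\tau)\cap W'=\sigma_{ij}+\mathbb R_{\ge0}y .$$
Let $C\subset S_{ij}$ be the invariant curve of the cone $\omega\in\Sigma'$. It lies in a fibre of $\pi$, because $\omega\not\subset W$.

The divisor $E_j$ does not contain $C$, since $x_j\notin\omega$. It meets $C$ at the fixed point of $\sigma_i+\mathbb R_{\ge0}y$. Thus $E_j\cdot C>0$.

Since $\mathrm{ch}_2(X)$ is nef, every term on the right of (1) vanishes. In particular $(E_i-E_j)^2\cdot S_{ij}=0$, and Lemma 1 gives
$$E_i\cdot C=E_j\cdot C>0.$$
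So $D_i$ meets $f(C)$. The relative interior of $\omega$ lies in that of $\sigma_{ij}+\tau$, so $f(C)\subset V(\sigma_{ij}+\tau)$. Therefore $x_i$ and $\sigma_{ij}+\tau$ generate a cone of $\Sigma$. That cone is $\sigma_j+\tau$, which proves the second assertion.

Now cross a wall of $\sigma_i+\tau$. If the wall omits some $x_j$, the maximal cone on the other side is $\sigma_j+\tau$. If it omits a generator of $\tau$, the cone on the other side contains $\sigma_i$. So the nonempty set of maximal cones containing one of $\sigma_0,\dots,\sigma_m$ is closed under crossing walls. Since $\Sigma$ is complete, this set contains every maximal cone. ∎

**The bundle structure.** Under the hypotheses of Proposition 5, let $Z=V(\sigma_0)$. This is a smooth projective toric variety with lattice $\bar N=N/(N\cap W)$. Its maximal cones are the isomorphic images of the cones $\tau$ above.

Choose a splitting $N=(N\cap W)\oplus\bar N$, and write each $v\in G'$ as $v=\big(\sum_{k=1}^ma_{kv}x_k,\ \bar v\big)$. Put $L_0=0$ and $L_k=-\sum_{v\in G'} a_{kv}D_{\bar v}$ for $k\geq1$. Proposition 5 says that $\Sigma$ is the fan of the bundle of lines
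$$q:X=\mathbb P_Z\big(\mathcal O(L_0)\oplus\dots\oplus\mathcal O(L_m)\big)\longrightarrow Z$$
(see [CLS, §7.3]). Moreover,
$$D_k\sim D_0+q^*L_k,\qquad D_v=q^*D_{\bar v}\quad(v\in G').\tag{2}$$

What remains is a computation on projective bundles, of the kind carried out in [dJS1] and [Sa2].

**Lemma 6.** *In this situation, if $m\ge2$, then $X\cong\mathbb P^m\times Z$.*

*Proof.* Let $C\subset Z$ be an invariant curve, and put $d_k=L_k\cdot C$. The surface $T_{ij}=q^{-1}(C)\cap V(\sigma_{ij})$ is a $\mathbb P^1$-bundle over $C$. Let $\Gamma$ be a fibre and $\xi=D_0|_{T_{ij}}$, so that $\xi\cdot\Gamma=1$.

By (2), $D_k$ restricts to the class $\xi+d_k\Gamma$, and $D_v^2\cdot T_{ij}=0$ for $v\in G'$. Since $D_iD_j\cdot T_{ij}=0$, we get $\xi^2=-d_i-d_j$. Hence
$$2\,\mathrm{ch}_2(X)\cdot T_{ij}=2\sum_{k=0}^md_k-(m+1)(d_i+d_j).$$
These numbers are nonnegative and their sum over $i<j$ is zero, so they all vanish. Thus $d_i+d_j$ is independent of the pair $\{i,j\}$. As $m\ge2$, every $d_k$ equals $d_0=0$.

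Each $L_k$ therefore has degree zero on all invariant curves of $Z$, so $L_k\sim0$. ∎

**Proof of Theorem B.** By the projection formula, the pullback of a nef class under a morphism of projective varieties is nef. This has two consequences.

First, $\mathrm{ch}_2(X_1\times X_2)$ is nef if and only if both $\mathrm{ch}_2(X_1)$ and $\mathrm{ch}_2(X_2)$ are nef. To see this, pull back along the projections and along the inclusions of the factors.

Second, let $q:X'=\mathbb P_Z(\mathcal O\oplus\mathcal O(L))\to Z$. Here $D_0D_1=0$, so $D_0^2+D_1^2=(D_1-D_0)^2$. By (T1) and (2),
$$\mathrm{ch}_2(X')=q^*\big(\mathrm{ch}_2(Z)+\tfrac12L^2\big),$$
a formula from [dJS1]. Since $q$ has a section, $\mathrm{ch}_2(X')$ is nef if and only if $\mathrm{ch}_2(Z)+\frac12L^2$ is nef.

These two statements prove the "if" direction. For the converse we use induction on $n$, the case $n=0$ being trivial. For $n\geq1$ choose $x_0,\dots,x_m$ as in (T3).

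- If $m=n$, then $X\cong\mathbb P^n$. This has the required form, since $\mathbb P^1$ is a $\mathbb P^1$-bundle over a point.
- If $m=1<n$, then $X\cong\mathbb P_Z(\mathcal O\oplus\mathcal O(L_1))$, and the second statement applies.
- If $2\le m<n$, then $X\cong\mathbb P^m\times Z$ by Lemma 6. The class $\mathrm{ch}_2(Z)$ is nef, so induction applies to $Z$.

Finally, given any $Z$, let $L$ be a large multiple of an ample divisor. Then $\mathrm{ch}_2(Z)+\frac12L^2$ is nonnegative on the finitely many invariant surfaces of $Z$, so it is nef by (T2). ∎

### The statement for polytopes

Let $P$ be a smooth lattice polytope of dimension $n\ge2$, with toric variety $X$. A two-dimensional face $F$ corresponds to an invariant surface $S_F$. Put
$$\kappa(F)=\sum_{v\in G}D_v^2\cdot S_F\in\mathbb Z.$$
As in [Lu], a *strict Cayley polytope* is one isomorphic to $\operatorname{conv}\big(\bigcup_{i=0}^m P_i\times\{se_i\}\big)$. Here $m,s\geq1$, the $P_i$ have the same normal fan, $e_0=0$, and $e_1,\dots,e_m$ is the standard basis of $\mathbb Z^m$.

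**Corollary 7.** *If $\kappa(F)>0$ for all $F$, then $P$ is a dilate of a unimodular simplex. If $\kappa(F)\ge0$ for all $F$, then $P$ is a strict Cayley polytope.*

*Proof.* The first assertion is Theorem A. For the second, $\mathrm{ch}_2(X)$ is nef by (T1) and (T2), and the case $m=n$ is clear.

If $m<n$, restricting linear forms to $W$ is a lattice projection. It maps $P$ into the dilated unimodular $m$-simplex cut out by the facet inequalities of $x_0,\dots,x_m$. The face $P_i$ dual to $\sigma_i$ maps to the $i$-th vertex of this simplex. By Proposition 5, every vertex of $P$ lies in some $P_i$, and all the $P_i$ have the normal fan of $Z$. ∎

## 5. Proofs of Theorem C and Corollary D

We now work over $\mathbb C$ and extend the case $m=1$ to varieties without a torus action. A filtration of the tangent bundle replaces (T1), as in the usual proof of Bogomolov's inequality for bundles that are trivial on the general fibre of a ruled surface.

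Say that $h:\mathbb P^1\to X$ is *of type* $(*)$ if $h^*T_X\cong\mathcal O(2)\oplus\mathcal O^{n-1}$. The differential of a nonconstant $h$ is a nonzero map $\mathcal O(2)\to h^*T_X$. So type $(*)$ is equivalent to being free of anticanonical degree two. Such a map is an immersion with trivial normal bundle. In particular it is birational onto its image and has no nontrivial automorphisms.

### Proof of Theorem C

**Step 1: a family of curves.** Consider the projective moduli space of unpointed genus zero stable maps of class $g_*[\mathbb P^1]$ (see [FP]). At a map of type $(*)$ it is smooth of dimension $n-1\geq1$. Let $M$ be its irreducible component through $[g]$, and let $M^\circ\subset M$ be the open set of maps of type $(*)$.

Let $[h]\in M$ be any point. Choose an irreducible curve in $M$ through $[h]$ that meets $M^\circ$. After a finite base change, we obtain a family of stable maps $S'\to B$ over a smooth projective curve. One member is $h$, and the general member is of type $(*)$.

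Let $S$ be the minimal resolution of $S'$, and let $f:S\to X$ be the evaluation map. The fibres of $S\to B$ are reduced trees of smooth rational curves. The image $f(S)$ is a surface, because the family is nonconstant and its general members are birational onto their images.

**Step 2: the tangent direction.** In each reducible fibre of $S\to B$, choose a component not contracted by $f$. A leaf of the tree is a $(-1)$-curve, and a tree with more than one vertex has at least two leaves. We can therefore contract all the unchosen components one at a time. This gives a morphism $p:S\to S_0$ to a $\mathbb P^1$-bundle over $B$. Its relative tangent bundle $T=T_{S_0/B}$ satisfies $c_1(T)^2=0$.

Let $U\subset S$ be the complement of the $p$-exceptional curves, and put $\mathcal E=f^*T_X$. The differential along the fibres is a map $p^*T|_U\to\mathcal E|_U$. It vanishes nowhere on a general fibre. By our choice of components, it does not vanish identically on any fibre of $U\to B$. So it has only finitely many zeros.

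Let $\mathcal L\subset\mathcal E$ be the saturated rank one subsheaf that agrees generically with the image of this map. It is reflexive, hence invertible. It is isomorphic to $p^*T$ on $U$ away from finitely many points. Therefore $\mathcal L\cong p^*T\otimes\mathcal O(A)$ for a $p$-exceptional divisor $A$. It follows that
$$c_1(\mathcal L)^2=A^2\le0,$$
with equality only if $A=0$.

**Step 3: the normal directions.** The torsion-free sheaf $\mathcal Q=\mathcal E/\mathcal L$ is trivial on a general fibre. By cohomology and base change, it is trivial on the generic fibre. Choose a full flag of trivial subbundles there, and extend it to a flag of saturated subsheaves of $\mathcal Q$.

The successive quotients are torsion-free of rank one. They therefore have the form $\mathcal I_{Z_a}\otimes\mathcal O(F_a)$ for $1\le a\le n-1$. Here $Z_a$ is a finite subscheme, and the divisor $F_a$ has degree zero on a general fibre. Additivity of the Chern character gives
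$$\mathrm{ch}_2(X)\cdot f_*[S]=\frac12A^2+\sum_{a=1}^{n-1}\Big(\frac12F_a^2-\operatorname{length}Z_a\Big).\tag{3}$$
By Step 2 and Lemma 1, every term is nonpositive. Since $f(S)$ is a surface, this proves part (1).

**Step 4: equality.** Suppose that $\mathrm{ch}_2(X)$ is nef. Then every term in (3) vanishes. So $A=0$, every $Z_a$ is empty, and by Lemma 1 every $F_a$ has degree zero on every component of every fibre.

In a reducible fibre, $c_1(\mathcal E)$ thus has degree $2$ on the chosen component and degree $0$ on all the others. But any component not contracted by $f$ could have been chosen. Hence each fibre has exactly one such component.

An unpointed genus zero stable map with reducible domain has at least two leaves, and by stability no leaf is contracted. So all fibres of $S'\to B$ are irreducible, and $S=S'=S_0$.

On each fibre, $\mathcal E$ has a subbundle $\mathcal O(2)$ whose quotient is an iterated extension of trivial line bundles. All these extensions split, because $H^1(\mathbb P^1,\mathcal O)=H^1(\mathbb P^1,\mathcal O(2))=0$. Thus $h$ is of type $(*)$. Since $[h]$ was arbitrary, $M=M^\circ$.

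It follows that $M$ is smooth and projective and carries a universal family $\mathcal U\to M$, which is smooth with fibres $\mathbb P^1$. For each $[h]\in M$, the normal bundle $N_h$ is trivial and $T_{[h]}M=H^0(\mathbb P^1,N_h)$. Hence the evaluation map $\mathcal U\to X$ has bijective differential everywhere. It is proper, so it is a connected finite étale cover. If $X$ is simply connected, it is an isomorphism. This proves part (2). ∎

### Proof of Corollary D

Fano manifolds are rationally connected and simply connected (see [De]). Let $x\in X$ be a general point. Let $H_x$ be a minimal family of rational curves through $x$, that is, a proper irreducible component of the space of rational curves through $x$. Such a family exists, and its members are free of anticanonical degree $\dim H_x+2$ [AC, §§1–2].

If $\dim H_x\ge1$, we use [AC, Theorem 1.4(1)] (arXiv numbering). It states that a Fano manifold with nef $\mathrm{ch}_2$ and $\dim H_x\geq1$ contains a rational surface through $x$.

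If $\dim H_x=0$, the corresponding curve is of type $(*)$. Theorem C gives a smooth $\mathbb P^1$-fibration $q:X\to M$. The variety $M$ is rationally connected of positive dimension, so there is a rational curve $R\subset M$ through $q(x)$. The surface $q^{-1}(R)$ contains $x$, and it is rational by Tsen's theorem. ∎
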